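\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathsf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pin}{{\P\in\Pcal}}

\title{A Berry--Esseen theorem for the Robbins--Siegmund distribution\\ and the exact scope of distribution-uniform anytime-valid inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
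\maketitle

\begin{abstract}
Waudby-Smith, Kennedy, and Ramdas showed that the Studentized Robbins--Siegmund confidence sequence has asymptotically exact coverage, uniformly over distributions with a bounded moment of order greater than two and a variance bounded away from zero. This paper determines the rate of that convergence and the weakest condition under which it holds. We bound the coverage error over the whole infinite horizon, at every level and for every starting time $m$, by an absolute constant times a truncated Lyapunov ratio. The bound does not require a finite variance. With $2+\gamma$ moments it gives the rate $m^{-\min(\gamma,1)/2}$, which we show is optimal for every $\gamma>0$. We also prove a converse: coverage is asymptotically exact uniformly over a class if and only if the ratio vanishes uniformly over that class. These are precisely the classes on which the fixed-sample Wald interval is uniformly exact.
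\end{abstract}

\tableofcontents

\section{Introduction}
Large-sample inference for a mean is well understood when the sample size is fixed. Let $X_1,X_2,\dots$ be i.i.d.\ from $\P$ with mean $\mu_\P$, and let $T_n:=\sqrt n(\widehat\mu_n-\mu_\P)/\widehat\sigma_n$ be Student's statistic. Gin\'e, G\"otze, and Mason \cite{GGM} determined \emph{when} $T_n$ is asymptotically standard Gaussian: exactly when $\P$ is in the domain of attraction of the normal law. Bentkus and G\"otze \cite{BG} bounded \emph{how fast} this happens, showing that $T_n$ obeys a Berry--Esseen inequality.

Both questions also arise in anytime-valid inference, where an analyst inspects the data at every sample size $k\ge m$. The relevant statistic is now a supremum, and the two approximations to compare are
\[
\underbrace{\P(T_n\le x)\approx\Phi(x)}_{\text{fixed sample size}}
\qquad\text{and}\qquad
\underbrace{\P(\zeta_m\le x)\approx\Psi(x),\quad \zeta_m:=\sup_{k\ge m}\{T_k^2-\log(k/m)\}}_{\text{all sample sizes from $m$ onward}}.
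\]
Here $\Psi(x):=1-2[1-\Phi(\sqrt x)+\sqrt x\phi(\sqrt x)]$ for $x\ge0$ is the two-sided Robbins--Siegmund distribution function \cite{RS,WKR}, which coincides with that of $\chi^2_3$. The second approximation gives the confidence sequence
\[
\bar C_k^{(m)}(\alpha):=\widehat\mu_k\pm\widehat\sigma_k\sqrt{[\Psi^{-1}(1-\alpha)+\log(k/m)]/k},
\]
whose largest coverage error over all levels is
\begin{equation}\label{eq:Delta}
\Delta_m(\P):=\sup_{\alpha\in(0,1)}\Big|\P\big(\exists k\ge m:\mu_\P\notin\bar C_k^{(m)}(\alpha)\big)-\alpha\Big|
=\sup_{x\ge0}|\P(\zeta_m\le x)-\Psi(x)|.
\end{equation}

The main theorem of Waudby-Smith, Kennedy, and Ramdas \cite{WKR} is that $\sup_\Pin\Delta_m(\P)\to0$ if, for some $\gamma>0$,
\begin{equation}\label{eq:old}
\sup_\Pin\EE_\P|X_1-\mu_\P|^{2+\gamma}<\infty\qquad\text{and}\qquad\inf_\Pin\mathrm{Var}_\P(X_1)>0.
\end{equation}
They leave Berry--Esseen bounds as an open direction. Distribution-pointwise results go back to Robbins and Siegmund \cite{RS} for known variance. Estimated variances are treated in \cite{WASKR,BKL}, and by Gnettner and Kirch \cite{GK} with only two moments. More recent work covers bounded horizons \cite{MW} and nonstationary time series \cite{GL}, in both cases with more than two moments. To our knowledge, this literature contains neither a rate for \eqref{eq:Delta} nor a necessary condition for it to vanish. The closest quantitative results are those of Nagaev \cite{Nagaev} and Sakhanenko \cite{Sakhanenko}, who obtained the rate $m^{-1/2}$ for a random walk with three moments between \emph{deterministic} Lipschitz boundaries. That setting corresponds to a known variance.

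Our results can be summarized as follows.

\begin{tcolorbox}
\begin{theorem}[Optimal rates and the exact condition (brief \& informal)]
Let $\delta_m(\P)$ be the truncated Lyapunov ratio of Definition~\ref{def:delta}.
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that $\Delta_m(\P)\le C\delta_m(\P)$ for every $m$ and every nondegenerate $\P$ with a finite mean. In particular, if the variance is finite and $Z:=(X_1-\mu_\P)/\sigma_\P$, then
\[
\Delta_m(\P)\le 4C\,\EE_\P\Big[Z^2\min\Big\{1,\frac{|Z|}{\sqrt m}\Big\}\Big].
\]
\item For all $\gamma>0$ and $B>1$, the worst case of $\Delta_m(\P)$ subject to $\EE_\P|Z|^{2+\gamma}\le B$ is of exact order $m^{-\min(\gamma,1)/2}$.
\item For any class $\Pcal$, we have $\sup_\Pin\Delta_m(\P)\to0$ if and only if $\sup_\Pin\delta_m(\P)\to0$, and this holds if and only if $T_n$ is $\Pcal$-uniformly asymptotically standard Gaussian.
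\end{enumerate}
\end{theorem}
\end{tcolorbox}

The proof in \cite{WKR} combines a strong Gaussian coupling with a bound on the error of $\widehat\sigma_k^2$. With three moments, that error can be nearly as large as $m^{-1/3}$, so the rate $m^{-1/2}$ requires a cancellation. We use no coupling. Instead we add to the mixture martingale of \cite{RS} a correction term that removes the first-order effect of estimating the variance.

\subsection{Paper outline}
\begin{itemize}
\item Section~\ref{sec:prelim} introduces the Lyapunov ratio and the correction term, and states the Berry--Esseen theorem.
\item Section~\ref{sec:inference} gives the consequences for inference, the matching lower bounds, and the converse.
\item Section~\ref{sec:illustration} applies the results to a heavy-tailed family. Proofs are in Appendices~\ref{app:main} and~\ref{app:aux}.
\end{itemize}

\subsection{Notation}
Every distribution $\P$ is nondegenerate and has a finite mean. We write $\widehat\mu_k$ for the sample mean, $\widehat\sigma_k^2:=k^{-1}\sum_{i\le k}(X_i-\widehat\mu_k)^2$, $X:=X_1-\mu_\P$, and $\Fcal_k:=\sigma(X_1,\dots,X_k)$. Confidence intervals are closed, $0/0:=0$, and $a/0:=\pm\infty$ for $a\ne0$. The standard Gaussian distribution function and density are $\Phi$ and $\phi$, and $\chi(u):=(u\wedge1)\vee(-1)$. Unless stated otherwise, $c$, $C$, and the constants in $O(\cdot)$ are positive and absolute, and may change between occurrences.

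\section{Mathematical foundations and preliminaries}\label{sec:prelim}

\subsection{A Lyapunov ratio without moments}
\begin{definition}[Truncated Lyapunov ratio]\label{def:delta}
For $r>0$ let $Q(r):=\EE_\P[\chi(X/r)^2]$ and $Q_3(r):=\EE_\P|\chi(X/r)|^3$. Define
\[
\delta_m(\P):=\sup\big\{Q_3(r)/Q(r):\ r>0,\ Q(r)\le1/m\big\}.
\]
\end{definition}
The function $Q$ is continuous and nonincreasing, with limits $Q(0):=\P(X\ne0)$ at zero and $0$ at infinity. The solution of $Q(r)=1/k$ is the natural scale of a sum of $k$ observations. Thus $\delta_m$ is the largest Lyapunov ratio of the truncated data over the scales that are met from time $m$ onward.

\begin{proposition}\label{prop:delta}
\begin{enumerate}[(i)]
\item $m^{-1/2}\le\delta_m(\P)\le1$.
\item If the variance is finite, then $\delta_m(\P)\le4\EE_\P[Z^2(1\wedge|Z|/\sqrt m)]$.
\item $\delta_m(\P)\to0$ if and only if $\P$ is in the domain of attraction of the normal law.
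\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{proof:delta}.

\subsection{Self-normalized sums and the mixture martingale}
Put $S_k:=\sum_{i\le k}(X_i-\mu_\P)$, $V_k^2:=\sum_{i\le k}(X_i-\mu_\P)^2$, and
\[
Y_k:=S_k/V_k,\qquad \zeta_m^\circ:=\sup_{k\ge m}\{Y_k^2-\log(k/m)\}.
\]
For $s\ge0$, the inequality $T_k^2>s$ is equivalent to $Y_k^2>s/(1+s/k)$, and $s-s^2/k\le s/(1+s/k)\le s$. Taking $s=x+\log(k/m)$ gives
\begin{equation}\label{eq:sandwich}
\{\zeta^\circ_m>x\}\subseteq\{\zeta_m>x\}\subseteq\{\zeta_m^\circ>x-2(1+x^2)/m\},\qquad x\ge0.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sub}
\frac{(a+a')^2}{v+v'}\le\frac{a^2}{v}+\frac{a'^2}{v'}.
\end{equation}
So squared self-normalized sums are subadditive when samples are pooled. In particular, one observation, however large, raises $Y_k^2$ by at most one.

In the coordinates $y=Y_k$ and $s=x+\log(k/m)$, the Gaussian mixture martingale of \cite{RS} becomes $f(y,s):=e^{(y^2-s)/2}$. With $A:=(\partial_y^2-y\partial_y)/2$, direct calculation gives
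\begin{equation}\label{eq:f}
\partial_sf=-f/2,\qquad Af=f/2,\qquad \int(f(y,x)\wedge1)\phi(y)\,dy=1-\Psi(x).
\end{equation}
The next function supplies the correction for the estimated variance.

\begin{proposition}[The corrector]\label{prop:H}
Let $\lambda(s):=\min(s,1/s)^{1/2}$. There is a smooth function $H$ on $\{(y,s):s>0,\ y^2\le s\}$ that vanishes on $y^2=s$ and satisfies
\begin{equation}\label{eq:pde}
(\partial_s+A-1)H=f/2
\end{equation}
and, for all $j,l\ge0$,
\begin{equation}\label{eq:H}
|\partial_y^j\partial_s^lH(y,s)|\le C_{j,l}\,(s\wedge1)^{3/4}\lambda(s)^{-j-2l}f(y,s).
\end{equation}
Each $H(\cdot,s)$ has a $C^3$ extension to $\RR$ for which \eqref{eq:H} holds with $l=0$ and $j\le3$.
\end{proposition}
The proof is in Appendix~\ref{proof:H}.

\subsection{A time-, quantile-, and distribution-uniform Berry--Esseen theorem}
\begin{theorem}\label{thm:BE}
There is an absolute constant $C$ such that, for every $\P$ and every $m\ge1$,
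\[
\sup_{x\ge0}\Big|\P\Big(\sup_{k\ge m}\{T_k^2-\log(k/m)\}\le x\Big)-\Psi(x)\Big|\le C\,\delta_m(\P).
\]
\end{theorem}
The full proof is in Appendix~\ref{proof:BE}, and its idea is as follows. Let $s_k:=x+\log(k/m)$. The variable $R_k:=kQ(V_k)$ plays the role of $\sigma_\P^2/\widehat\sigma_k^2$, but it makes sense without a variance. The process $f(Y_k,s_k)$ has a drift proportional to $1-R_k$, which can be much larger than $\delta_m$. By \eqref{eq:pde}, the drift of
\[
f(Y_k,s_k)+(1-R_k)H(Y_k,s_k)
\]
involves only $(1-R_k)^2$, which is of order $\delta_m$ on average. This process equals one on the boundary $Y_k^2=s_k$, and the mean overshoot is also of order $\delta_m$. Optional stopping then reduces the problem to time $m$, where the theorem of \cite{BG} applies. For related uses of differential equations and overshoots to correct Brownian approximations of ordinary random walks, see Keener \cite{Keener}.

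\section{Distribution-uniform anytime-valid inference}\label{sec:inference}

\subsection{Finite-sample error bounds and their optimality}
Recall the anytime $p$-value $\bar p_k^{(m)}:=1-\Psi(k\widehat\mu_k^2/\widehat\sigma_k^2-\log(k/m))$ of \cite{WKR}, where $\Psi=0$ on $(-\infty,0)$. When $\mu_\P=0$, the event $\{\exists k\ge m:\bar p_k^{(m)}\le\alpha\}$ lies between $\{\zeta_m>x\}$ and $\{\zeta_m\ge x\}$ for $x=\Psi^{-1}(1-\alpha)$. Since $\Psi$ is continuous, Theorem~\ref{thm:BE} and Proposition~\ref{prop:delta} give the following.

\begin{corollary}\label{cor:inference}
For all $\P$, $m$, and $\alpha\in(0,1)$,
\[
\Big|\P\big(\exists k\ge m:\mu_\P\notin\bar C_k^{(m)}(\alpha)\big)-\alpha\Big|\le C\delta_m(\P).
\]
If $\mu_\P=0$, the same bound holds for $|\P(\exists k\ge m:\bar p_k^{(m)}\le\alpha)-\alpha|$. For $0<\gamma\le1$, both errors are at most $C\,\EE_\P|Z|^{2+\gamma}m^{-\gamma/2}$. Both vanish uniformly over any class on which $Z^2$ is uniformly integrable.
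\end{corollary}

Under \eqref{eq:old} the convergence in \cite{WKR} therefore has a polynomial rate. That rate cannot be improved, and moments beyond the third do not help.

\begin{theorem}[Optimality]\label{thm:lower}
For every $\gamma>0$ and $B>1$ there are $c_{\gamma,B},C_{\gamma,B}>0$ such that, for all sufficiently large $m$,
\[
c_{\gamma,B}\,m^{-\min(\gamma,1)/2}\le\sup\big\{\Delta_m(\P):\EE_\P|Z|^{2+\gamma}\le B\big\}\le C_{\gamma,B}\,m^{-\min(\gamma,1)/2}.
\]
For $\gamma\ge1$, the lower bound holds already for Rademacher data.
\end{theorem}
The proof is in Appendix~\ref{proof:lower}.

\subsection{A necessary and sufficient condition}
Let $\dot C_n(\alpha):=\widehat\mu_n\pm\widehat\sigma_n\Phi^{-1}(1-\alpha/2)/\sqrt n$ be the Wald interval.

\begin{theorem}[Characterization]\label{thm:iff}
For any class $\Pcal$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\sup_\Pin\Delta_m(\P)\to0$.
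\item $\sup_\Pin\sup_{x\in\RR}|\P(T_n\le x)-\Phi(x)|\to0$.
\item $\sup_\Pin\sup_{\alpha\in(0,1)}|\P(\mu_\P\notin\dot C_n(\alpha))-\alpha|\to0$.
\item $\sup_\Pin\delta_m(\P)\to0$.
\end{enumerate}
In particular, for a single $\P$, the statistic $\zeta_m$ converges in distribution to $\Psi$ if and only if $\P$ is in the domain of attraction of the normal law.
\end{theorem}

The proof is in Appendix~\ref{proof:iff}. The implication from (a) to (d) needs a new argument, because (a) specifies only the law of a supremum and not that of any single $T_k$. We use the lower tail $\Psi(x)\asymp x^{3/2}$ as $x\downarrow0$. If large observations survive in a scaling limit, they can inflate $V_k$ while cancelling in $S_k$. This slows $Y_k$ down and makes small values of $\zeta_m$ too likely.

\begin{remark}[On the fixed-sample statements]
The equivalence of (b), (c), and (d) is a distribution-uniform form of the theorem of \cite{GGM}; uniform versions of that work are raised as a question in \cite{Chugg}. Our proof of that part adapts the moment argument of \cite{GGM}, and closely related results for triangular arrays are due to Mason \cite{Mason}. The contribution here is the equivalence with (a).
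\end{remark}

\section{Illustration: Student's $t$ distributions}\label{sec:illustration}
Let $\Pcal$ consist of all shifts and rescalings of $t_\nu$ distributions with $\nu\ge2$. Condition \eqref{eq:old} fails for this class, even if the infinite-variance case $\nu=2$ is removed and the data are standardized. Nevertheless,
\[
\sup_\Pin\Delta_m(\P)\le C/\log m,\qquad m\ge2.
\]
To see this, note that $\delta_m$ is invariant under shifts and rescalings. For $\nu\ge5/2$ the moments $\EE|Z|^{9/4}$ are bounded, so $\delta_m\le Cm^{-1/8}$. For $2\le\nu\le5/2$ we have $\P(|X|>u)\asymp(1+u)^{-\nu}$ uniformly in $\nu$. Hence $Q_3(r)\le Cr^{-\nu}$ and $Q(r)\ge cr^{-\nu}\log r$ for $r\ge2$, which gives $\delta_m\le C/\log m$. On the other hand, Theorem~\ref{thm:iff} shows that $\Delta_m(t_\nu)\not\to0$ for each $\nu\in(1,2)$.

\section{Summary \& discussion}
We have shown that the Studentized Robbins--Siegmund confidence sequence satisfies a Berry--Esseen bound of the same form as Student's statistic, and that it is uniformly exact on the same classes as the Wald interval.

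Several questions remain. Our absolute constant is not explicit, and we have treated only the two-sided boundary. Theorem~\ref{thm:iff} characterizes exact coverage, not merely conservative coverage. Finally, Theorem~\ref{thm:lower} is a worst-case statement. We have not proved that $\sup_{k\ge m}\Delta_k(\P)\ge c\,\delta_m(\P)$ for every individual $\P$, which would be a sequential counterpart of the exact rates of Hall and Wang \cite{HW}.

\begin{thebibliography}{99}\small
\bibitem{BG} V. Bentkus and F. G\"otze. The Berry--Esseen bound for Student's statistic. \emph{Ann. Probab.} 24:491--503, 1996.
\bibitem{BKL} A. Bibaut, N. Kallus, and M. Lindon. Near-optimal non-parametric sequential tests and confidence sequences with possibly dependent observations. arXiv:2212.14411, 2022.
\bibitem{Breiman} L. Breiman. First exit times from a square root boundary. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, 1967.
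\bibitem{Chugg} B. Chugg, E. Gauthier, M. I. Jordan, A. Ramdas, and I. Waudby-Smith. Post-hoc large-sample statistical inference. arXiv:2603.08002, 2026.
\bibitem{GL} M. Ge and Y. Liu. Time-uniform dependent central limit theory. arXiv:2610.29288, 2026.
\bibitem{GGM} E. Gin\'e, F. G\"otze, and D. M. Mason. When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25:1514--1531, 1997.
\bibitem{GK} F. Gnettner and C. Kirch. A new and flexible class of sharp asymptotic time-uniform confidence sequences. arXiv:2502.10380, 2025.
\bibitem{HW} P. Hall and Q. Wang. Exact convergence rate and leading term in central limit theorem for Student's $t$ statistic. \emph{Ann. Probab.} 32:1419--1437, 2004.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{Keener} R. Keener. Improving Brownian approximations for boundary crossing problems. \emph{Bernoulli} 19:137--153, 2013.
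\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. AMS, 1968.
\bibitem{Mason} D. M. Mason. The asymptotic distribution of self-normalized triangular arrays. \emph{J. Theoret. Probab.} 18:853--870, 2005.
\bibitem{MW} C. Mathis and I. Waudby-Smith. Confidence horizons. arXiv:2608.03889, 2026.
\bibitem{Nagaev} S. V. Nagaev. On the speed of convergence in a boundary problem. I. \emph{Teor. Veroyatnost. i Primenen.} 15:179--199, 1970.
\bibitem{Pruitt} W. E. Pruitt. The class of limit laws for stochastically compact normed sums. \emph{Ann. Probab.} 11:962--969, 1983.
\bibitem{RS} H. Robbins and D. Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.} 41:1410--1429, 1970.
\bibitem{Sakhanenko} A. I. Sakhanenko. On the speed of convergence in a boundary problem. \emph{Teor. Veroyatnost. i Primenen.} 19:416--421, 1974.
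\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{WASKR} I. Waudby-Smith, D. Arbour, R. Sinha, E. H. Kennedy, and A. Ramdas. Time-uniform central limit theory and asymptotic confidence sequences. \emph{Ann. Statist.} 52:2613--2640, 2024.
\bibitem{WKR} I. Waudby-Smith, E. H. Kennedy, and A. Ramdas. Distribution-uniform anytime-valid inference and the Robbins-Siegmund distributions. arXiv:2311.03343.
\end{thebibliography}

\appendix
\section{Proofs of the main results}\label{app:main}
In both appendices we center the data, so that $\mu_\P=0$. Since $Q(r)=r^{-2}\int_0^r2u\,\P(|X|>u)\,du$, the function $Q$ is locally Lipschitz on $(0,\infty)$, and for almost every $r$,
\begin{equation}\label{eq:Qprime}
rQ'(r)=-2Q(r)+2\P(|X|>r)=-2r^{-2}\EE[X^2;|X|\le r].
\end{equation}
Also, for $0<a\le1$ the difference $Q(r)-a^2Q(ar)$ lies between $0$ and $\EE[\chi(X/r)^2;|X|>ar]$, so
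\begin{equation}\label{eq:Qscale}
Q(r)-Q_3(r)/a\le a^2Q(ar)\le Q(r).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:delta}}\label{proof:delta}
\begin{proof}
(i) Clearly $Q_3\le Q$. If $Q(0)\le1/m$, letting $r\downarrow0$ gives $\delta_m=1$. Otherwise $Q(r)=1/m$ for some $r$, and $Q_3\ge Q^{3/2}$ by Jensen's inequality.

(ii) Take $\sigma_\P=1$ and let $b$ be the expectation in the statement. We may assume $b\le1/4$. For $r\ge\sqrt m/2$ we have $Q_3(r)\le2b/r^2$ and $Q(r)\ge(1-2b)/r^2$. In particular $Q(\sqrt m/2)>1/m$, so only such $r$ occur in Definition~\ref{def:delta}. Hence $\delta_m\le2b/(1-2b)\le4b$.

(iii) By L\'evy's criterion, $\P$ is in the normal domain of attraction if and only if $\P(|X|>r)=o(Q(r))$ as $r\to\infty$. This is equivalent to $Q_3(r)=o(Q(r))$, because $\P(|X|>r)\le Q_3(r)\le aQ(r)+\P(|X|>ar)$ and $Q(ar)\le Q(r)/a^2$ for all $a\in(0,1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:H}}\label{proof:H}
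\begin{proof}
We use the maximum principle and the local Schauder estimates up to the boundary \cite[Chapter IV, \S10]{LSU}. In the form needed, the latter concern a solution of a linear uniformly parabolic equation in the part of a unit box cut out by a smooth lateral boundary on which the solution vanishes. Each derivative at the center of the final face is at most a constant times the sum of the supremum of the solution and a $C^N$ norm of the right-hand side. The constant and $N$ depend only on the order of the derivative, the ellipticity, and smoothness bounds for the coefficients and the boundary. Our equation runs backward in $s$.

\paragraph{Step I: Existence}
Write $\mathcal M:=\partial_s+A-1$. In the variable $z=y/\sqrt s$, \eqref{eq:pde} has smooth coefficients on $[-1,1]\times(0,\infty)$. Let $H_n$ solve it for $s<n$, with zero data on the lateral boundary and at $s=n$. Since $\mathcal Mf=-f$, the maximum principle gives $-f/2\le H_n\le0$. By the local estimates, a subsequence converges with all derivatives to a solution $H$ with $-f/2\le H\le0$.

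\paragraph{Step II: A barrier near $s=0$}
Let $g(z):=1-z^2+(1-z^4)/4$ and $b(y,s):=s^{3/4}g(y/\sqrt s)$. For $|z|\le1$ and $s\le1/48$,
\[
\mathcal Mb=s^{-1/4}\Big(-\frac1{16}-\frac{5z^2}4+\frac{5z^4}{16}\Big)+s^{3/4}\Big(z^2+\frac{z^4}2-g(z)\Big)\le-\frac1{32}.
\]
The function $H(\cdot,1/48)$ is Lipschitz and vanishes at its endpoints, and $g(z)\ge1-|z|$. So for large $C$, the function $Cb+H$ is nonnegative at $s=1/48$, vanishes on the lateral boundary, and satisfies $\mathcal M(Cb+H)\le0$ for $s\le1/48$. It is therefore nonnegative there. With Step I, this gives $|H|\le C(s\wedge1)^{3/4}f$.

\paragraph{Step III: Derivatives and extension}
Fix $(y_0,s_0)$ in the domain, let $\lambda=\lambda(s_0)$, and substitute $y=y_0+\lambda u$, $s=s_0+\lambda^2t$ with $|u|\le1$, $0\le t\le1$. The equation becomes
\[
H_t+\tfrac12H_{uu}-\tfrac12\lambda yH_u-\lambda^2H=\tfrac12\lambda^2f.
\]
Its coefficients and their derivatives are bounded independently of $(y_0,s_0)$. So are the derivatives of the boundary curves $u=(\pm\sqrt{s_0+\lambda^2t}-y_0)/\lambda$, which are at least $2$ apart. On this box, $f$ and each of its $(u,t)$-derivatives are at most a constant times $f(y_0,s_0)$ in absolute value. As $\lambda^2\le(s_0\wedge1)^{3/4}$, Step II and the local estimates give \eqref{eq:H}.

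Beyond $y=\pm\sqrt s$, extend $H(\cdot,s)$ by its cubic Taylor polynomial at that point times a fixed smooth cutoff of $(|y|-\sqrt s)/\lambda(s)$. Since $f=1$ on the boundary and $f\ge1$ outside it, the bounds persist.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BE}}\label{proof:BE}
\begin{proof}
Write $\delta:=\delta_m(\P)$. We may assume $\delta\le\delta_0$ for a small absolute constant $\delta_0$. Note that $1/m\le\delta^2$. Until Step IV, fix $x\in[\delta,\delta^{-1/2}]$. For $k\ge m$ put
\[
s_k:=x+\log(k/m),\quad f_k:=f(Y_k,s_k),\quad H_k:=H(Y_k,s_k),\quad R_k:=kQ(V_k),
\]
and let $\tau:=\inf\{k\ge m:Y_k^2>s_k\}$, so that $\{\tau<\infty\}=\{\zeta_m^\circ>x\}$. Let $\omega_k$ be the point of $[-1/2,1/2]$ nearest to $1-R_k$. Call $k$ \emph{good} if $|\omega_k|<1/2$. Define
\[
F_k:=f_k+(1-R_k)H_k,\qquad G_k:=\1\{\tau\le k\}+(f_k+\omega_kH_k)\1\{\tau>k\}.
\]
We will show that $\EE G_k$ starts within $O(\delta)$ of $1-\Psi(x)$ and changes by $O(\delta)$ in total. The lemmas used are proved in Appendix~\ref{app:aux}.

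\paragraph{Step I: The drift in one step}
Let $p(s):=s^{-3/4}+s^3$. We claim that if $k<\tau$ and $k$ is good, then
\begin{equation}\label{eq:drift}
\big|\EE[F_{k+1}-F_k\mid\Fcal_k]\big|\le C(\delta+\omega_k^2)\,p(s_k)f_k/k.
\end{equation}
In this step expectations are conditional on $\Fcal_k$. Write $y=Y_k$, $s=s_k$, $s'=s_{k+1}$, $R=R_k$, $\omega=1-R$, $p=p(s)$, and $\xi=X_{k+1}/V_k$. Then $s\le s'\le2s$. Since $Q(V_k)=R/k\le3/(2m)$, Lemma~\ref{lem:scales} gives $V_k>0$ and
\begin{equation}\label{eq:xi}
\EE[\xi^2;|\xi|\le1]=R/k+O(\delta/k),\qquad \EE|\chi(\xi)|^3+\big|\EE[\xi;|\xi|\le1]\big|\le C\delta/k.
\end{equation}

We have $Y_{k+1}=y(\xi)$, where $y(u):=(y+u)/\sqrt{1+u^2}$. This function satisfies $y(u)^2\le y^2+1$, $y'(0)=1$, and $y''(0)=-y$, and its first three derivatives are $O(1+|y|)$. Let $g$ be $f$ or $H$. By \eqref{eq:H}, the function $u\mapsto g(y(u),s')$ and its first three derivatives are $O(pf_k)$ on $\RR$. Its second derivative at zero is $2Ag(y,s')$. Taylor's formula on $\{|\xi|\le1\}$ and \eqref{eq:xi} give
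\[
\EE g(Y_{k+1},s')=g(y,s')+(R/k)Ag(y,s')+O(\delta pf_k/k).
\]
Moreover, $g(y,s')-g(y,s)=\partial_sg(y,s')/k+O((s^{-5/4}+s^2)f_k/k^2)$. This error is also $O(\delta pf_k/k)$, because $1/k\le\delta^2$ and $s\ge\delta$. Therefore
\begin{equation}\label{eq:gstep}
\EE[g(Y_{k+1},s')-g(y,s)]=k^{-1}(\partial_s+RA)g(y,s')+O(\delta pf_k/k).
\end{equation}

Next, $R_{k+1}=(k+1)Q(V_k\sqrt{1+\xi^2})\in[0,3]$. On $\{|\xi|\le1\}$, Lemma~\ref{lem:scales}(ii) gives
\[
R_{k+1}-R=R/k-R\xi^2+O(\delta\xi^2+\xi^4).
\]
Hence $\EE[R_{k+1}-R]=R\omega/k+O(\delta/k)$, and $|R_{k+1}-R|\le C(1/k+\chi(\xi)^2)$ always. We also have $|H_{k+1}-H(y,s')|\le Cpf_k|\chi(\xi)|$ and $\EE|\chi(\xi)|\le\sqrt{R/k}\le C\delta$. It follows that
\begin{equation}\label{eq:Rstep}
\EE[(R_{k+1}-R)H_{k+1}]=R\omega H(y,s')/k+O(\delta pf_k/k).
\end{equation}
Now $F_{k+1}-F_k=(f_{k+1}-f_k)+\omega(H_{k+1}-H_k)-(R_{k+1}-R)H_{k+1}$. By \eqref{eq:gstep} and \eqref{eq:Rstep}, $k\,\EE[F_{k+1}-F_k]$ is within $O(\delta pf_k)$ of the value at $(y,s')$ of
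\[
(\partial_s+RA)f+\omega(\partial_s+RA-R)H
=\omega\big[-f/2+(\partial_s+A-1)H\big]+\omega^2(H-AH).
\]
The bracket vanishes by \eqref{eq:pde}, and $|H-AH|\le Cpf_k$. This proves \eqref{eq:drift}.

\paragraph{Step II: The change over one dyadic block}
For $n\ge m$, let $f_n^*:=\max_{n\le k\le2n}(f_k\wedge2)$ and $\omega_n^*:=\max_{n\le k\le2n}|\omega_k|$. We have
\[
f_n^*\le e^{-s_n/4}+2\cdot\1\Big\{\max_{n\le k\le2n}Y_k^2\ge s_n/2\Big\}
\]
and $s_n/2\le n/(m\delta)$. So Lemmas~\ref{lem:tail} and~\ref{lem:clock}, used with $\ell=0$ and $\ell=s_n/2$, give
\begin{equation}\label{eq:weighted}
\EE\big[f_n^*(\delta+(\omega_n^*)^2)\big]\le C\delta e^{-cs_n}.
\end{equation}
Let $\theta$ be the first $k\ge n$ such that $k$ is not good, or $k\ge\tau$, or $k=2n$. Define the overshoot
\[
O_n:=(|Y_\tau|-\sqrt{s_\tau})\,\1\{n<\tau\le2n,\ \tau-1\text{ is good}\}.
\]
We claim that
\begin{equation}\label{eq:path}
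|G_{2n}-G_n-(F_\theta-F_n)|\le Cf_n^*\1\{\omega_n^*=1/2\}+C(1+\sqrt{s_n})O_n.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\tau\le n$, both differences vanish.
\item Suppose that $\tau>n$ and some time in $[n,2n]$ is not good. Then $|G_n|$, $|G_{2n}|$, and $|F_\theta-F_n|$ are all $O(f_n^*)$. Indeed, $|H|\le Cf$, and $f_n^*\ge1$ if $\tau\le2n$. If $\theta>n$, then $R_\theta\le3$, and $f_\theta\le e^{1/2}$ by \eqref{eq:sub}.
\item Suppose that $\tau>n$ and all these times are good. The left side is zero if $\tau>2n$ and equals $|F_\tau-1|$ otherwise. In the latter case, $f=1$ and $H=0$ on the boundary, and their $y$-derivatives are $O(1+\sqrt{s_n})$ on $s_\tau\le y^2\le s_\tau+1$.
\end{itemize}
This proves \eqref{eq:path}. Summing \eqref{eq:drift} over $n\le k<\theta$, and then applying \eqref{eq:weighted}, \eqref{eq:path}, and Lemma~\ref{lem:overshoot}, we obtain
\[
|\EE G_{2n}-\EE G_n|\le C\delta e^{-cs_n}\Big(1+\int_{s_n}^{s_{2n}}p(s)\,ds\Big).
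\]
Sum over $n=2^jm$, $j\ge0$, noting that $s_n=x+j\log2$ and $\int_0^\infty e^{-cs}p(s)\,ds<\infty$. By \eqref{eq:weighted}, $\EE f_n^*\to0$, so $\EE G_n\to\P(\tau<\infty)$. Thus
\begin{equation}\label{eq:total}
|\P(\zeta_m^\circ>x)-\EE G_m|\le C\delta.
\end{equation}

\paragraph{Step III: The initial value}
We have $G_m=(f_m\wedge1)+\omega_mh(Y_m)$, where $h(y):=H(y,x)\1\{y^2\le x\}$. The first term is a monotone $[0,1]$-valued function of $Y_m^2$. By Lemma~\ref{lem:fixed} and \eqref{eq:f}, its mean is $1-\Psi(x)+O(\delta)$.

For the second term, use $r$, $u_i$, and $D_k$ from Lemma~\ref{lem:clock} with $n=m$. The function $h$ is bounded and $\EE D_m^2\le\delta$. By \eqref{eq:linear}, exchangeability, and $\EE[u_mh(Y_{m-1})]=0$,
\[
\EE[\omega_mh(Y_m)]=\EE[D_mh(Y_m)]+O(\delta)=m\,\EE\big[u_m\{h(Y_m)-h(Y_{m-1})\}\big]+O(\delta).
\]
The event $\{V_{m-1}<r/2\}$ has probability $O(\delta)$ by Chebyshev's inequality for $D_{m-1}$. It is independent of $u_m$, and $m\EE|u_m|\le2$, so it contributes $O(\delta)$.

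On the complement, use the path $y(u)$ of Step I started at $Y_{m-1}$. It satisfies $|y'(u)|\le1+|y(u)|$. The function $h$ is Lipschitz and supported on $y^2\le x$, where $|h|+|h'|\le C(1+\sqrt x)f(\cdot,x)$. Hence
\[
|h(Y_m)-h(Y_{m-1})|\le C(1+x)\,(f(Y_{m-1},x)\wedge1)\,|\chi(X_m/r)|.
\]
Lemma~\ref{lem:tail} gives $(1+x)\EE[f(Y_{m-1},x)\wedge1]\le C$. Also $m\EE|u_m\chi(X_m/r)|\le mQ_3(r)+m^{-1/2}\le2\delta$. By independence this part is $O(\delta)$ too, so $\EE G_m=1-\Psi(x)+O(\delta)$.

\paragraph{Step IV: Combining the previous steps}
By \eqref{eq:total} and Step III, $|\P(\zeta_m^\circ\le x)-\Psi(x)|\le C\delta$ for $x\in[\delta,\delta^{-1/2}]$. Since $\Psi(\delta)$ and $1-\Psi(\delta^{-1/2})$ are $O(\delta)$, monotonicity extends this to all $x$. For $0\le x\le\delta^{-1/2}$ the shift in \eqref{eq:sandwich} is at most $4\delta$, and $\Psi$ is Lipschitz, so the bound holds for $\zeta_m$ on this range. Monotonicity again extends it to all $x$.
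\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:inference}. For the lower bound, \eqref{eq:sandwich} allows us to work with $\zeta_m^\circ$ at bounded $x$, at a cost of $O(1/m)$. Define $s_k$, $f_k$, and $\tau=\tau_x$ as in Appendix~\ref{proof:BE}.

Let $X_i=\eps_i\sqrt{1+mb_i}$, where the $\eps_i$ are Rademacher, the $b_i$ are Bernoulli$(q/m)$ with $0\le q\le1$, and all are independent. Put $N_k:=\sum_{i\le k}b_i$ and $\mathcal B:=\sigma(b_1,b_2,\dots)$. Since $\cosh u\le e^{u^2/2}$, the process
\[
U_k:=\frac{\sqrt m\,e^{-x/2}}{\sqrt{2\pi}}\int e^{uS_k-u^2V_k^2/2}\,du=\frac{\sqrt m}{V_k}e^{(Y_k^2-x)/2}=\frac{f_k}{\sqrt{1+mN_k/k}}
\]
is a supermartingale given $\mathcal B$. Optional stopping gives $\EE[U_\tau;m<\tau<\infty]\le\EE[f_m;\tau>m]$, whence
\begin{equation}\label{eq:super}
\P(\zeta_m^\circ>x)\le\EE[f_m\wedge1]+\EE[1-U_\tau;m<\tau<\infty].
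\end{equation}

\paragraph{Step I: The case $\gamma\ge1$}
Take $q=0$, so that $|Z|=1$, and integrate \eqref{eq:super} over $x\in[1,2]$. The function $y\mapsto1-\int_1^2(f(y,x)\wedge1)\,dx$ has compact support and a Lipschitz derivative. Stirling's formula gives $\P(S_m=j)=2m^{-1/2}\phi(j/\sqrt m)(1+O(1/m))$ for $|j|\le\sqrt{2m}$ of the same parity as $m$. By the midpoint rule and \eqref{eq:f},
\[
\int_1^2\EE[f_m\wedge1]\,dx=\int_1^2(1-\Psi(x))\,dx+O(1/m).
\]

Next, $1-U_\tau\le-(Y_\tau^2-s_\tau)/2<0$. The event $\{Y_m^2\le1,\ Y_{2m}^2>3\}$ has probability at least $c$ for large $m$, and on it $m<\tau_x\le2m$ for all $x\in[1,2]$. The boundary for $|S_k|$ increases in $k$, so distinct values of $\tau_x$ give distinct values of the positive integer $|S_{\tau_x}|\le\sqrt{6m}+1$. Thus $[1,2]$ splits into at most $4\sqrt m$ intervals on which $\tau_x$ is constant. An interval of length $l$ contributes at least $l^2/2$ to $\int_1^2(Y_\tau^2-s_\tau)\,dx$. By Cauchy--Schwarz, this integral is at least $1/(8\sqrt m)$. Therefore
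\[
\int_1^2\big[\P(\zeta_m^\circ>x)-(1-\Psi(x))\big]dx\le-c/\sqrt m+C/m.
\]

\paragraph{Step II: The case $\gamma<1$}
Take $q=\min\{1,(B-1)/3\}m^{-\gamma/2}$. Then $\EE|Z|^{2+\gamma}\le\EE|X|^{2+\gamma}\le B$. Let $x\ge2$. For $0<a\le1$,
\[
\EE[e^{aY_k^2/2}\mid\mathcal B]=\int\prod_{i\le k}\cosh\big(\sqrt a\,u|X_i|/V_k\big)\phi(u)\,du.
\]
For $a=1-1/x$ this is at most $\sqrt x$, and $U_k\wedge1\le U_k^a$. If $N_k\ge1$, we can instead take $a=1$, keep one factor with $b_i=1$, and apply $\cosh u\le e^{u^2/2}$ to the others. This bounds the integral by $e^{1/2}V_k/\sqrt m$. The two bounds give, for $k\ge m$,
\begin{equation}\label{eq:Ubounds}
\EE[U_k\wedge1\mid\mathcal B]\le2\sqrt x\,(m/k)^{1/4}e^{-x/2},\qquad
\EE[U_k\mid\mathcal B]\le2e^{-x/2}\ \text{ on }\{N_k\ge1\}.
\end{equation}
Split the first term of \eqref{eq:super} according to whether $N_m=0$. The classical Berry--Esseen theorem and \eqref{eq:Ubounds} give
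\[
\EE[f_m\wedge1]\le(1-q/2)(1-\Psi(x))+Cqe^{-x/2}+Cm^{-1/2}.
\]

For the second term, let $\Lambda:=\sup_{k\ge m}\sqrt{1+mN_k/k}$. The maximal inequality for averages gives $\P(\sup_kmN_k/k>u)\le q/u$, so $\EE[\Lambda\mid b_i=1]\le C$ for every $i$. Since $U_\tau\ge1/\Lambda$, Ville's inequality gives $\P(k\le\tau<\infty\mid\mathcal B)\le\Lambda\,\EE[U_k\wedge1\mid\mathcal B]$. Using $1-U_\tau\le mN_\tau/\tau$ and writing $k_i=i\vee m$, we bound the second term by
\[
\sum_{i\ge1}\frac q{k_i}\P(k_i\le\tau<\infty\mid b_i=1)
\le Cqe^{-x/2}\sum_{i\ge1}\frac{\min\{1,\sqrt x(m/k_i)^{1/4}\}}{k_i}\le Cqe^{-x/2}\log x.
\]
As $1-\Psi(x)\ge\sqrt{2x/\pi}\,e^{-x/2}$, we conclude that
\[
\P(\zeta_m^\circ>x)-(1-\Psi(x))\le-qe^{-x/2}(c\sqrt x-C\log x)+Cm^{-1/2}.
\]
Fix $x$ large. Since $q\sqrt m\to\infty$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}\label{proof:iff}
\begin{proof}
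Condition (d) implies (a) by Theorem~\ref{thm:BE} and (b) by Lemma~\ref{lem:fixed}, and (b) implies (c). The last sentence of the theorem follows from the equivalence and Proposition~\ref{prop:delta}(iii). It remains to deduce (d) from each of (a) and (c).

Consider any $\P_j\in\Pcal$ and $n=n_j\to\infty$. We may rescale each $\P_j$ freely. Under (a), $\zeta_n^\circ$ converges in law to $\Psi$ by \eqref{eq:sandwich}. Under (c), $Y_n^2$ converges in law to $\chi_1^2$. In either case $Y_n$ is tight.

Choose an integer $I$ with $\Psi(\log I-1)\ge7/8$, and put $J:=I^2$. Considering $l\le In$ and $l\ge In$ separately shows that
\begin{equation}\label{eq:late}
\{\zeta_n^\circ\vee\zeta_{In}^\circ\le\log I-1\}\subseteq\{Y_l^2\le\log(J+l/n)-1\text{ for all }l\ge n\}.
\end{equation}
Under (a), the right side therefore has probability at least $3/4-o(1)$.

\paragraph{Step I: Ruling out isolated large observations}
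We claim that there are $\kappa,q_0>0$, depending on $\Pcal$, such that
\begin{equation}\label{eq:feller}
r^{-2}\EE_\P[X^2;|X|\le r]\ge\kappa Q(r)\qquad\text{whenever }\Pin\text{ and }Q(r)\le q_0.
\end{equation}
Otherwise, after rescaling, there are $\P_j$ and $n\to\infty$ with $n\P_j(|X|>1)\to1$ and $n\EE_j[X^2;|X|\le1]\to0$. Call $X_i$ large if $|X_i|>1$, and put $X_i':=X_i\1\{|X_i|\le1\}$. By Markov's and Kolmogorov's inequalities, $\sum_{i\le k}X_i'^2$ and $\sum_{i\le k}(X_i'-\EE_jX_i')$ vanish in probability, uniformly in $k\le(J+1)n$. With probability tending to $e^{-1}$, none of the first $n$ observations is large, so tightness of $Y_n$ forces $n\EE_jX_1'\to0$.

Consider the event that exactly one of the first $n$ observations is large and no other is large up to time $(J+1)n$. Its probability tends to $e^{-J-1}$, and on it $Y_k^2=1+o_\P(1)$ uniformly in $n\le k\le(J+1)n$. Under (c), this contradicts the continuity of $\chi_1^2$.

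Under (a), require also that the observations after time $Jn$, viewed as a new sample, satisfy the right side of \eqref{eq:late}. By independence, the resulting event has probability at least $e^{-J}(e^{-1}-1/4)-o(1)$. On it, \eqref{eq:sub} gives $Y_k^2\le\log(k/n)+o_\P(1)$ uniformly in $k\ge(J+1)n$. Hence $\zeta_n^\circ=1+o_\P(1)$ on this event, contradicting the continuity of $\Psi$. This proves \eqref{eq:feller}.

\paragraph{Step II: Passing to a L\'evy process}
Suppose that (d) fails. After rescaling, there are $\P_j\in\Pcal$ for which $Q(1)\to0$ while $Q_3(1)/Q(1)$ stays bounded away from zero. Let $n:=\lfloor1/Q(1)\rfloor$. By \eqref{eq:Qprime}, \eqref{eq:Qscale}, and \eqref{eq:feller}, for each fixed $a\in(0,1]$ and all large $j$,
\begin{equation}\label{eq:powers}
Q(1/a)\le a^{2\kappa}Q(1),\qquad \EE_j[X^2;|X|\le a]\ge\kappa a^{2-2\kappa}Q(1).
\end{equation}
The first inequality shows that the measures $n\chi(z)^2\P_j(X\in dz)$ are tight. Along a subsequence they converge to a probability measure, which we write as an atom of mass $\sigma^2\ge0$ at zero plus $\chi(z)^2\Pi(dz)$. Since $nQ_3(1)\to\int|\chi|^3d\Pi$, we have $\Pi\ne0$.

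The variables $V_n$ and $S_n-n\EE_j\chi(X)$ are tight. Tightness of $Y_n$ therefore bounds $n\EE_j\chi(X)$, and we may assume that it converges. The functional limit theorem for triangular arrays and their quadratic variations \cite[VII.3 and VI.6]{JS} now gives
\[
(S_{\lfloor nt\rfloor},V^2_{\lfloor nt\rfloor})_{t\ge0}\Longrightarrow(L_t,[L]_t)_{t\ge0}
\]
in the Skorokhod topology. Here $L$ is a L\'evy process with Gaussian variance $\sigma^2$, L\'evy measure $\Pi$, and some drift $\beta$ relative to the truncation $\1\{|z|\le1\}$.

By \eqref{eq:powers}, $\sigma^2+\int_{|z|\le a}z^2\Pi(dz)\ge\kappa a^{2-2\kappa}$ for $a\le1$. Hence $|\EE e^{iuL_t}|\le\exp(-c\kappa t|u|^{2\kappa})$ for $|u|\ge1$, and $L_t$ has a bounded continuous density for every $t>0$, as in Pruitt \cite{Pruitt}. In particular, $\sigma>0$ or $\Pi$ is infinite, so $[L]_t>0$ almost surely. Put $W_t:=L_t^2/[L]_t$.

\paragraph{Step III: The contradiction under (c)}
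Here $W_1\sim\chi_1^2$, so $\EE W_1=1$ and $\EE W_1^2=3$. We compare these moments in the manner of \cite{GGM}. For $u>0$, tilt the law by $e^{-u[L]_1}/M(u)$, where $M(u):=\EE e^{-u[L]_1}$. By the L\'evy--Khintchine formula, the first four cumulants of $L_1$ become
\[
a_1=\beta+\int z\big(e^{-uz^2}-\1\{|z|\le1\}\big)\Pi(dz),\qquad a_2=\sigma^2+\int z^2e^{-uz^2}\Pi(dz),
\]
$a_3=-da_1/du$, and $a_4=\int z^4e^{-uz^2}\Pi(dz)$. Under the same tilt, $[L]_1$ has mean $a_2$ and variance $a_4$. Using $v^{-1}=\int_0^\infty e^{-uv}du$, we find
\[
\EE W_1=\int_0^\infty(a_1^2+a_2)M\,du,\qquad 1=\int_0^\infty a_2M\,du.
\]
Thus $a_1\equiv0$, and so $a_3\equiv0$. Using $v^{-2}=\int_0^\infty ue^{-uv}du$, we then find
\[
\EE W_1^2=\int_0^\infty u(3a_2^2+a_4)M\,du,\qquad 1=\int_0^\infty u(a_2^2+a_4)M\,du.
\]
So $\EE W_1^2=3$ forces $a_4\equiv0$, contradicting $\Pi\ne0$.

\paragraph{Step IV: Positivity of the density under (a)}
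For every $t_0>0$, the variable $\zeta(t_0):=\sup_{t\ge t_0}\{W_t-\log(t/t_0)\}$ has distribution function $\Psi$. Indeed, the suprema over $[t_0,Kt_0]$ converge in law for each $K$. Before the limit, the supremum over $t\ge Kt_0$ exceeds $x$ with probability tending to $1-\Psi(x+\log K)$, which vanishes as $K\to\infty$.

Since $\sigma>0$ or $\Pi$ is infinite, \cite[Theorem 24.10]{Sato} shows that each $L_t$ has support $\RR$, unless $L$ has bounded variation and jumps of only one sign. In that case write $L_t=\beta_0t+\sum_{u\le t}\Delta L_u$. If $\beta_0=0$, then $W_t\ge1$, contradicting $\Psi(1/2)>0$. If $\beta_0\ne0$, then $W_t\to\infty$ in probability as $t\downarrow0$, because $t^{-1}\sum_{u\le t}|\Delta L_u|\to0$ in probability. This contradicts $W_t\le\zeta(t)$.

So the density of $L_{1/4}$ is positive on a dense open set. By convolution, the density of $L_{1/2}$ is positive everywhere. As $\Pi\ne0$, we also have $\P([L]_{1/2}\ge v)>0$ for every $v$. Conditioning at time $1/2$ gives constants $c_v>0$ such that
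\begin{equation}\label{eq:E1}
\P(E_1)\ge c_v\sqrt x\quad\text{for }0<x\le1,\qquad\text{where }E_1:=\{[L]_1\ge v,\ |L_1|\le\sqrt x\}.
\end{equation}

\paragraph{Step V: The contradiction under (a)}
Write $L_{1+u}-L_1$ as $\beta u+M_u$ plus the independent sum of jumps larger than one in absolute value. Here $M$ is a martingale L\'evy process with bounded jumps and variance at most $u$. Let $E_2$ be the event that there is no such large jump in $(1,J]$ and that $|M_u|\le2\sqrt{x+u}$ for all $u\le J-1$.

By It\^o's formula, $4(x+u)^{1/4}-(x+u)^{-3/4}M_u^2$ is a submartingale. It starts at $4x^{1/4}$, is at most $4J^{1/4}$ for $u\le J-1$, and is nonpositive when $|M_u|\ge2\sqrt{x+u}$. Optional stopping gives $\P(E_2)\ge e^{-J}(x/J)^{1/4}$. Such power laws for square-root boundaries go back to Breiman \cite{Breiman}.

Let $W'$ be defined like $W$ from the process $L_{J+u}-L_J$. The argument for \eqref{eq:late} shows that, for some $K$, the event
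\[
E_3:=\Big\{\sup_{u\le1}|L_{J+u}-L_J|\le K\Big\}\cap\{W'_u\le\log(J+u)-1\text{ for all }u\ge1\}
\]
has probability at least $1/2$. The events $E_1,E_2,E_3$ are independent.

On their intersection, $L_t^2\le C'(x+\log t)$ for $1\le t\le J+1$, where $C'$ depends on $J,K,\beta$ but not on $x$ or $v$. Fix $v:=C'(1+\log(J+1))$. Then $W_t\le x+\log t$ on $[1,J+1]$ and $W_J\le1$. For $t\ge J+1$, \eqref{eq:sub} gives $W_t\le W_J+W'_{t-J}\le\log t$. Hence $\zeta(1)\le x$ on the intersection, and \eqref{eq:E1} yields
\[
\Psi(x)\ge\P(E_1)\P(E_2)\P(E_3)\ge c'x^{3/4},\qquad0<x\le1,
\]
with $c'>0$ independent of $x$. But $\Psi(x)=\int_0^x\sqrt u\,\phi(\sqrt u)\,du\le x^{3/2}$. Letting $x\downarrow0$ gives the contradiction.
\end{proof}

\section{Auxiliary lemmas}\label{app:aux}
We keep the notation and the assumption $\delta=\delta_m(\P)\le\delta_0$ of Appendix~\ref{proof:BE}. Put
\[
Q_*(r):=Q_3(r)+r^{-1}\big|\EE[X;|X|\le r]\big|.
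\]
This quantity dominates both $\P(|X|>r)$ and $|\EE\chi(X/r)|$.

\begin{lemma}[Truncated moments across scales]\label{lem:scales}
\begin{enumerate}[(i)]
\item Every $q\in(0,1/(16\delta^2m)]$ is smaller than $Q(0)$ and equals $Q(r)$ for a unique $r>0$. For this $r$, $Q_*(r)\le15\delta(1\vee\sqrt{mq})\,q$.
\item If $Q(r)\le2/m$ and $t\ge1$, then $t^{-2}\le Q(tr)/Q(r)\le t^{-2+C\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $Q$ is strictly decreasing where it is below $Q(0)$, and $\delta<1$ implies $Q(0)>1/m$. Let $Q(r_0)=1/m$. For $r\ge r_0$ we have $\P(|X|>r)\le\delta Q(r)$, so \eqref{eq:Qprime} gives $Q(tr)\le t^{-2+2\delta}Q(r)$ for $t\ge1$. Since $\EE X=0$,
\[
r^{-1}\big|\EE[X;|X|\le r]\big|\le\P(|X|>r)+\int_1^\infty\P(|X|>tr)\,dt\le3\delta Q(r).
\]
Thus $Q_*(r)\le4\delta Q(r)$, which proves (i) for $q\le1/m$.

For $2\delta<a\le1$, \eqref{eq:Qscale} gives $Q(ar_0)>1/(2a^2m)$. Also $Q_3(ar_0)\le a^{-3}\delta/m$ and $r_0^{-1}\EE[|X|;ar_0<|X|\le r_0]\le a^{-2}\delta/m$. Hence
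\[
Q_*(ar_0)\le5a^{-3}\delta/m\le10(\delta/a)Q(ar_0).
\]
If $1/m<q\le1/(16\delta^2m)$, the lower bound on $Q$ shows that $q=Q(ar_0)$ for some $a>(2mq)^{-1/2}>2\delta$, and that $q<Q(0)$. This proves (i). Part (ii) follows from (i) by integrating \eqref{eq:Qprime}.
\end{proof}

\begin{lemma}[A maximal inequality]\label{lem:tail}
For $n\ge m$ and $\ell\le n/(m\delta)$, we have $\P(\max_{n/2\le k\le2n}Y_k^2\ge\ell)\le Ce^{-c\ell}$.
\end{lemma}
\begin{proof}
We may assume $\ell\ge1$. Choose $r$ with $Q(r)=\ell/n$, so that $Q_*(r)\le15\sqrt\delta\,\ell/n$. Let $\xi_i:=\chi(X_i/r)$ and $N:=\#\{i\le2n:|X_i|>r\}$. By Cauchy--Schwarz, for $k\le2n$,
\[
|Y_k|\le\Big|\sum_{i\le k}\xi_i\Big|\Big/\Big(\sum_{i\le k}\xi_i^2\Big)^{1/2}+\sqrt N.
\]
For small $\delta_0$, both $\EE N$ and $2n|\EE\xi_1|$ are at most $\ell/8$. By Chernoff's bounds and Bernstein's maximal inequality, outside an event of probability $Ce^{-c\ell}$,
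\[
N<\ell/4,\qquad\sum_{i\le\lceil n/2\rceil}\xi_i^2\ge\ell/4,\qquad\max_{k\le2n}\Big|\sum_{i\le k}\xi_i\Big|\le\ell/4.
\]
These inequalities give $|Y_k|<\sqrt\ell$ for $n/2\le k\le2n$.
\end{proof}

\begin{lemma}[Fluctuations of the variance estimate]\label{lem:clock}
Let $n\ge m$ and $Q(r)=1/n$. Put $u_i:=\chi(X_i/r)^2-1/n$, $D_k:=\sum_{i\le k}u_i$, and $N:=\#\{i\le2n:|X_i|>r\}$. Then $\EE u_i=0$, $\EE u_i^2\le\delta/n$, $\EE N\le2\delta$, and
\begin{equation}\label{eq:linear}
|\omega_k-nD_k/k|\le C(\delta+D_k^2+N),\qquad n\le k\le2n.
\end{equation}
Moreover, for $0\le\ell\le n/(m\delta)$,
\[
\EE\Big[(\omega_n^*)^2;\ \max_{n\le k\le2n}Y_k^2\ge\ell\Big]\le C\delta e^{-c\ell}.
\]
\end{lemma}
\begin{proof}
The moment bounds follow from $Q_3(r)\le\delta/n$. If $N\ge1$ or $|D_k|>1/2$, then \eqref{eq:linear} follows from $|\omega_k|\le1/2$. Otherwise $V_k^2/r^2=k/n+D_k\in[1/2,5/2]$, and $Q(V_k)\le2/n$ by \eqref{eq:Qscale}. Lemma~\ref{lem:scales}(ii) then gives $R_k=(1+nD_k/k)^{-1}(1+O(\delta))$, which implies \eqref{eq:linear}.

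The same case distinction gives $\omega_k^2\le C(\delta+D_k^2+N)$. Write $D_k^2=\sum_{i\le k}u_i^2+2M_k$ with $M_k:=\sum_{i<j\le k}u_iu_j$. Then
\[
(\omega_n^*)^2\le C\Big(\delta+\max_{k\le2n}|M_k|+\sum_{i\le2n}\big(u_i^2+\1\{|X_i|>r\}\big)\Big).
\]
Let $E$ be the event in the statement, so that $\P(E)\le Ce^{-c\ell}$ by Lemma~\ref{lem:tail}. The martingale $M$ has $\EE M_{2n}^2\le2\delta^2$. Doob's inequality and Cauchy--Schwarz give $\EE[\max_{k\le2n}|M_k|;E]\le C\delta\,\P(E)^{1/2}$.

For the last sum, delete $X_i$ from the sequence. By \eqref{eq:sub}, on $E$ the remaining sequence has a squared self-normalized sum of at least $\ell-1$ at some length in $[n-1,2n]$. This event is independent of $X_i$ and has probability at most $Ce^{-c\ell}$. So the $i$th term contributes at most $C(\delta/n)e^{-c\ell}$.
\end{proof}

\begin{lemma}[Mean overshoot]\label{lem:overshoot}
For $n\ge m$ and $x\in[\delta,\delta^{-1/2}]$, we have $\EE O_n\le C\delta e^{-cs_n}$.
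\end{lemma}
\begin{proof}
Put $d_k:=\sqrt{s_k}-|Y_k|$ and $\pi_n:=\P(d_k<1\text{ for some }n\le k\le2n)$. If $s_n\ge4$, then $d_k<1$ implies $Y_k^2\ge s_n/4$. Hence $\pi_n\le Ce^{-cs_n}$ by Lemma~\ref{lem:tail}.

Call $k\in[n,2n)$ an \emph{$a$-visit} if $k<\tau$, $k$ is good, and $d_k<a$. Let $N(a)$ be the expected number of $a$-visits. We claim that, for a large absolute constant $K$,
\begin{equation}\label{eq:visits}
N(a)\le Cna^2(1+s_n)\pi_n,\qquad K\delta\le a\le1.
\end{equation}
If $a^2>1/(10+s_{2n})$, this follows from $N(a)\le n\pi_n$. So assume $a^2\le1/(10+s_{2n})$.

Condition on $\Fcal_k$ at an $a$-visit $k$, and suppose $Y_k\ge0$; the other sign is symmetric. Let $\rho:=aV_k$ and $l:=\lceil1/Q(\rho)\rceil$. For large $K$, \eqref{eq:Qscale} and Lemma~\ref{lem:scales} give
\[
\frac1{4ka^2}\le Q(\rho)\le\frac3{2ka^2},\qquad Q_*(\rho)\le\frac{20}KQ(\rho).
\]
Since $ka^2\ge K^2$, we have $l\le5ka^2$ and $1\le lQ(\rho)\le3/2$.

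Consider the next $l$ observations. With probability $1-O(1/K)$, none exceeds $\rho$ in absolute value and, by Chebyshev's inequality, $\sum\chi(X_i/\rho)^2\le2$. The sum $\sum\chi(X_i/\rho)$ has mean $O(1/K)$, variance in $[1/2,3/2]$, and Lyapunov ratio $O(1/K)$. By the classical Berry--Esseen theorem, it exceeds $10$ with probability at least $1-\Phi(16)-O(1/K)$. Fixing $K$ large, we find that with conditional probability at least $c$,
\[
Y_{k+l}\ge\frac{Y_k+10a}{\sqrt{1+2a^2}}\ge(\sqrt{s_k}+9a)(1-a^2)\ge\sqrt{s_k}+7a>\sqrt{s_k}+\sqrt{l/k}\ge\sqrt{s_{k+l}}.
\]
So each $a$-visit is followed, with conditional probability at least $c$, by a crossing within $\bar l:=\lceil10na^2\rceil$ steps.

Select the first $a$-visit, then the first one at least $\bar l$ steps later, and so on. The first exists with probability at most $\pi_n$, and each has a successor with conditional probability at most $1-c$. Each accounts for at most $\bar l$ visits. Hence $N(a)\le\bar l\pi_n/c$, which proves \eqref{eq:visits}.

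Now let $Q(r)=1/n$. By \eqref{eq:Qscale}, $Q(r/2)\ge4(1-2\delta)/n$, so $V_k\ge r/2$ at good times $k\ge n$. At such times $|Y_{k+1}|\le|Y_k|+\eta_{k+1}$, where $\eta_i:=|\chi(2X_i/r)|$. If $O_n>0$, it follows that $O_n\le\eta_\tau$ and that $\tau-1$ is an $\eta_\tau$-visit. As $\eta_{k+1}$ is independent of $\Fcal_k$ and $\EE\eta_1^3\le8\delta/n$,
\[
\EE O_n\le K\delta\pi_n+\EE[\eta_1N(\eta_1);\eta_1>K\delta]\le C\delta(1+s_n)\pi_n\le C\delta e^{-cs_n}.\qedhere
\]
\end{proof}

The last lemma is essentially contained in \cite{BG}. We derive it from their Theorem 1.1, which states that Student's statistic of $m$ centered i.i.d.\ variables $\xi_i$ is within $C\,\EE|\xi_1|^3/(\sqrt m\,(\EE\xi_1^2)^{3/2})$ of $\Phi$ in Kolmogorov distance.

\begin{lemma}[The fixed-sample bound]\label{lem:fixed}
The laws of $T_m$ and $Y_m$ are within $C\delta$ of $\Phi$ in Kolmogorov distance.
\end{lemma}
\begin{proof}
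Let $Q(r)=1/m$, $\xi_i:=\chi(X_i/r)$, and $b:=\EE\xi_1$. Then $m|b|\le15\delta$, $\mathrm{Var}(\xi_1)\ge1/(2m)$, and $\EE|\xi_1-b|^3\le8\delta/m$. So Student's statistic $T'$ of the variables $\xi_i-b$ is within $C\delta$ of $\Phi$.

By Markov's and Chebyshev's inequalities, outside an event of probability $C\delta$ we have $\xi_i=X_i/r$ for all $i\le m$ and $\sum_{i\le m}\xi_i^2-m^{-1}(\sum_{i\le m}\xi_i)^2\ge1/4$. In that case $|T_m-T'|\le2m|b|\le30\delta$. This proves the claim for $T_m$. Finally, $Y_m=T_m/\sqrt{1+T_m^2/m}$, and this monotone transformation changes the Gaussian distribution function by $O(1/m)$.
\end{proof}

\end{document}
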